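# Finite-Sample Frequentist Validity of Reference Priors for Gaussian Random Fields

Claude

*Autonomous unpublished manuscript*

**Abstract**

Reference priors are recommended for geostatistical data largely because their credible intervals cover well in simulations. Asymptotic theory does not explain this, since the range and variance of a Matérn field cannot be estimated consistently from a bounded region in dimension three or less. This work proves finite-sample guarantees that hold uniformly over all sampling designs and covariates, in any dimension and for any known smoothness. Away from the two ends of the parameter space, reference intervals of level $1-\alpha$ for the range, the variance, the regression parameters and unobserved values of the field fail with probability at most $C\alpha\log^2(1/\alpha)$. The error probability of any invariant posterior statement, averaged over a window of ranges of Fisher–Rao length $L$, is within $C\alpha\log(1/\alpha)/L+Ce^{-cn}$ of its nominal value $\alpha$. The intervals for the range have the optimal order of length, and the prior maximizes the information in a single realization up to an additive constant. The reference prior is also determined up to constant factors by an explicit function of the distances between sites. For a constant mean this gives a matrix-free approximate prior with no tuning constants and the same coverage guarantees.

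## 1 Introduction

A Bayesian analysis of spatial data needs a prior for covariance parameters about which little is usually known. Berger, De Oliveira and Sansó (2001) derived the reference prior for a Gaussian random field with unknown mean, variance and range. They recommended it because its posterior is proper and its credible intervals have good frequentist coverage. The first property is a theorem, completed for smooth correlations by Muré (2021). The second has been observed repeatedly in simulations (Berger et al., 2001; Paulo, 2005; De Oliveira and Han, 2022), but to our knowledge it has not been proved.

The obstacle is that the usual argument for matching posterior and frequentist probabilities (Welch and Peers, 1963) needs information that grows without bound. In a bounded region of dimension at most three, the information about the range stays bounded however many sites are sampled (Zhang, 2004).

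A second difficulty is that the reference prior depends on the design through the inverse of a large matrix. De Oliveira and Han (2022) proposed a spectral approximation computed on an auxiliary grid. The grid has to be tuned, and the evidence that the approximation resembles the exact prior and inherits its coverage is numerical.

This work addresses both problems for the Matérn version of the model studied in those articles. Section 3 finds the size of the reference prior for an arbitrary design. It also shows that two ranges are exponentially well distinguishable in terms of the prior mass between them. Section 4 derives the coverage, length and information guarantees. Section 5 shows that priors with a lighter tail can undercover severely. The proofs are in the Appendix.

### 1.1 The Data and Random Field Model

Let $Z(s)=f(s)^\top\beta+\sigma Y(s)$ for $s\in\mathbb R^d$. Here $Y$ is a centered Gaussian field with covariance $K(|s-s'|/\vartheta)$, where
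$$K(r)=\frac{2^{1-\nu}}{\Gamma(\nu)}\,r^\nu\mathcal K_\nu(r).$$
The smoothness $\nu>0$ is known, while $\beta\in\mathbb R^p$, $\sigma^2$ and the range $\vartheta$ are unknown. The field is observed at distinct sites $s_1,\dots,s_n$, giving $z=X\beta+\sigma y$. The only assumption on $X$ is that it has rank $p\ge1$. Put $m=n-p$.

The sites are numbered in *maximin order* (see Guinness, 2018; Schäfer, Sullivan and Owhadi, 2021). That is, $s_1$ is arbitrary, and $s_i$ is a site farthest from $\{s_1,\dots,s_{i-1}\}$. Call this distance $\ell_i$, and set $\ell_1=\infty$. Then $\ell_2\ge\dots\ge\ell_n$, and $\ell_2$ is at least half the diameter of the design. Define
$$h=\ell_{\lceil n/2\rceil},\qquad N(\vartheta)=\#\{i:\ell_i\ge\vartheta\}.$$
Thus $h$ is a median spacing, and $N(\vartheta)$ is the size of a $\vartheta$-net of the design.

**Constants.** Fix any $\delta\in(0,1]$. Throughout, $c$ and $C$ are positive constants that depend only on $(d,\nu,p,\delta)$, and $A\asymp B$ means $cB\le A\le CB$. They never depend on $n$, the sites, $X$, the true parameters or the credible level. We always assume $n\ge C$.

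## 2 Reference Priors

### 2.1 Definition and Invariance

Let the columns of $W$ be an orthonormal basis of the contrast space $V=\ker X^\top$. Let $\Sigma$ be the correlation matrix of $y$, and put $\Gamma=W^\top\Sigma W$. The reference prior is $\pi^{\rm R}(\vartheta)/\sigma^2$, where
$$\pi^{\rm R}(\vartheta)=\Big\{\operatorname{tr}\big[(\Gamma^{-1}\partial_\vartheta\Gamma)^2\big]-\tfrac1m\big[\operatorname{tr}(\Gamma^{-1}\partial_\vartheta\Gamma)\big]^2\Big\}^{1/2}\tag{2.1}$$
(Berger et al., 2001; Muré, 2021). We keep this normalization and call $L(J)=\int_J\pi^{\rm R}(\vartheta)\,d\vartheta$ the *reference length* of $J$. Up to a factor $\sqrt2$, it is Fisher–Rao length once $\beta$ and $\sigma^2$ are eliminated. We write $L(\vartheta_1,\vartheta_2)$ for the length of the interval with these endpoints.

An *invariant statement* is an event determined by $(\vartheta,Y)$. Its frequentist probability $P_\vartheta$ does not depend on $(\beta,\sigma^2)$. An interval for a quantity $\psi$ is *equivariant* if its endpoints transform as $\psi$ does under $z\mapsto b_0z+Xb$, with $b_0>0$. Equal-tailed credible intervals are equivariant, and so are shortest ones when they are unique. The event that such an interval misses its target is an invariant statement.

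Let $w=W^\top z/|W^\top z|$, and let $q_\vartheta(w)\propto|\Gamma|^{-1/2}(w^\top\Gamma^{-1}w)^{-m/2}$ be its density on the sphere. The following is a standard property of right-Haar priors (see Severini, Mukerjee and Ghosh, 2002).

**Proposition 1 (Invariance).** *Under a prior $\pi(\vartheta)/\sigma^2$, the posterior density of $\vartheta$ is proportional to $q_\vartheta(w)\pi(\vartheta)$. Given $\vartheta$, the posterior law of $Y$ is its conditional law under $P_\vartheta$ given $w$.*

*Proof.* Write $y=(z-X\beta)/\sigma=rWw+X\xi$, with $r=|W^\top z|/\sigma$. Let $\phi_\vartheta$ be the density of $y$. Changing variables from $(\beta,\sigma)$ to $(\xi,r)$ turns the posterior into a multiple of $r^{m-1}\phi_\vartheta(rWw+X\xi)\,\pi(\vartheta)\,dr\,d\xi\,d\vartheta$. This is $\pi(\vartheta)$ times the sampling density of $(r,w,\xi)$. The law of $Y$ given $(\vartheta,y)$ is the same in both descriptions. ∎

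### 2.2 Known Bayesian and Frequentist Properties

Under increasing-domain asymptotics with well-conditioned covariance matrices, the posterior is asymptotically normal (Shaby and Ruppert, 2012). In a fixed domain with $d\le3$, Li (2022) proved a Bernstein–von Mises theorem for the microergodic parameter $\sigma^2/\vartheta^{2\nu}$, and showed that the posterior of $\vartheta$ does not in general concentrate. Castruccio (2026) obtained efficiency and posterior normality for the microergodic parameters of a large class of models, with upper bounds on their information for all designs. There the Matérn range in $d\le3$ is a nuisance parameter.

These results do not give the coverage of intervals for $\vartheta$ or $\sigma^2$ when the information is bounded, and they are not uniform over designs and ranges. Gu and De Oliveira (2025) review what is known about reference priors for these models.

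## 3 Geometry of the Reference Prior

Define
$$\Phi(\vartheta)=\sum_{i=p+1}^n\min(1,\ell_i/\vartheta)^4,\qquad 
\eta_\nu(x)=\begin{cases}(1+x)^{2\nu-2},&\nu<1,\\ 1/\log(e+x),&\nu=1,\\ 1,&\nu>1.\end{cases}$$
For a constant mean, define the *maximin prior*
$$\pi^{\rm M}(\vartheta)=\frac{\{\Phi(\vartheta)+\eta_\nu(\vartheta/\ell_2)^2\}^{1/2}}{\max(\vartheta,h)}.\tag{3.1}$$

**Theorem 1 (Size of the Reference Prior).**

*(a) For any $X$ and $\delta h\le\vartheta\le\ell_{p+1}/\delta$, we have $\pi^{\rm R}(\vartheta)\asymp\Phi(\vartheta)^{1/2}/\vartheta$. If $d\le3$, this is the same as*
$$\pi^{\rm R}(\vartheta)\asymp\sqrt{N(\vartheta)}\,/\,\vartheta .$$

*(b) For a constant mean, $\pi^{\rm R}(\vartheta)\asymp\pi^{\rm M}(\vartheta)$ for all $\vartheta\ge\delta h$.*

*Proof.* See the Appendix.

The $\ell_i$ are computed once, from at most $n^2$ distances. With cumulative sums, each evaluation of (3.1) then takes $O(\log n)$ operations. For sites that fill a region evenly and $d\le3$, part (a) gives the power $\vartheta^{-1-d/2}$ between the spacing and the diameter. The same power appears in the penalized complexity prior of Fuglstad et al. (2019).

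Fisher information is local, and a curve of distributions can be long and yet return close to its starting point. The next result rules this out.

**Theorem 2 (Separation).** *For all $\vartheta_1,\vartheta_2\ge\delta h$,*
$$\int\min(q_{\vartheta_1},q_{\vartheta_2})\,dw\le C\exp\{-cL(\vartheta_1,\vartheta_2)\}.$$

*Proof.* See the Appendix.

## 4 Frequentist Properties

In this section the prior is $\pi(\vartheta)/\sigma^2$ on the whole parameter space. Either $\pi=\pi^{\rm R}$, or the mean is constant and $\pi=\pi^{\rm M}$. In both cases the posterior is proper for almost all data (Lemma 9).

A *linear target* is a quantity $b^\top\beta+\sigma\int Y\,d\mu$, where $\mu$ is a finite signed measure. Examples are a regression parameter, the value of $Z$ at any location inside or outside the sampled region, and a block average.

**Theorem 3 (Coverage).** *Let $0<\alpha\le1/2$ and $n\ge C\log(1/\alpha)$. Let $\psi$ be $\vartheta$, $\sigma^2$, $\sigma^2/\vartheta^{2\nu}$ or a linear target. Let $I(z)$ be an equivariant interval for $\psi$ with posterior probability at least $1-\alpha$. If the true range satisfies*
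$$\vartheta_0\ge\delta h\qquad\text{and}\qquad\vartheta_0\,\pi^{\rm R}(\vartheta_0)\ge\delta,\tag{4.1}$$
*then*
$$P_{\vartheta_0}\{\psi\notin I(z)\}\le C\alpha\log^2(1/\alpha).$$
*For the three covariance parameters, the second condition in (4.1) can be replaced by $L(\vartheta_0,\infty)\ge\delta$.*

*Proof.* See the Appendix.

**Discussion.** By Theorem 1, after decreasing $\delta$, condition (4.1) holds on $[\delta h,\ell_{p+1}/\delta]$. For a constant mean this runs from any fixed fraction of the spacing to any fixed multiple of the diameter. If also $\nu>1$, there is no upper restriction on $\vartheta_0$. For the covariance parameters the same is true when $\nu=1$. Infill, increasing-domain and arbitrarily clustered designs are therefore all covered by one bound.

Some restriction at the ends is needed for any prior. As $\vartheta\to0$, the law of $w$ converges in total variation, so every positive invariant lower limit for $\vartheta$ fails with probability tending to one. The same happens to finite upper limits as $\vartheta\to\infty$ whenever $L(\vartheta,\infty)$ is finite.

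The next result is two-sided and applies to every invariant statement, including simultaneous prediction bands.

**Theorem 4 (Local Calibration).** *Let $\alpha$ and $n$ be as in Theorem 3. Let $E$ be an invariant statement whose posterior probability is $\alpha$ for almost all data. For every compact interval $J\subset[\delta h,\infty)$ of positive length,*
$$\left|\frac{\int_JP_\vartheta(E)\,\pi(\vartheta)\,d\vartheta}{\int_J\pi(\vartheta)\,d\vartheta}-\alpha\right|\le\frac{C\alpha\log(1/\alpha)}{L(J)}+Ce^{-cn}.$$
*If the posterior probability is at most $\alpha$, the inequality holds without the absolute value.*

*Proof.* See the Appendix.

Calibration on average over a whole proper prior is automatic. Theorem 4 gives approximate calibration on every window that is a large fixed number of standard errors wide, even one that carries a negligible share of the prior mass. Averaged coverage was studied asymptotically by Woodroofe (1986).

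**Theorem 5 (Length and Information).** *Let $\vartheta_0\ge\delta h$, and let $\Pi(\cdot\mid z)$ denote the posterior.*

*(a) For $0\le r\le n$, $\ \mathbb E_{\vartheta_0}\Pi\{L(\vartheta_0,\vartheta)>r\mid z\}\le Ce^{-cr}$.*

*(b) Suppose a confidence set for $\vartheta$ based on $w$ has coverage at least $1/2$ whenever $L(\vartheta_0,\vartheta)\le1/8$. Then its expected reference length at $\vartheta_0$ is at least $c$.*

*(c) Let $J\subset[\delta h,\infty)$ be a compact interval. Under every prior on $J$, the mutual information between $\vartheta$ and $w$ is at most $\log\{1+L(J)\}+C$. Under $\pi^{\rm R}$ normalized on $J$, it is at least $\log\{1+L(J)\}-C$.*

*Proof.* See the Appendix.

By (a) and (b), equal-tailed intervals of a fixed level have reference length of order one, and no valid procedure has smaller order. Part (c) concerns the criterion that defines reference priors (Bernardo, 1979). It is usually justified through infinitely many independent replicates (Clarke and Barron, 1994). Here it holds, up to a constant, for the one realization that is observed.

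## 5 Example

For a constant mean and $\nu\ge1$, Theorem 1 shows that $\pi^{\rm R}$ is improper. The following limit shows what is lost by using a lighter tail.

**Proposition 2 (Lighter Tails).** *Let the mean be constant and $1<\nu<2$, and fix a design that affinely spans $\mathbb R^d$. Let $\pi$ be integrable on bounded intervals, with $\vartheta^{1+\lambda}\pi(\vartheta)$ tending to a positive constant for some $\lambda\ge0$. Suppose $k:=\lambda/(2\nu-2)<(m-d)/2$.*

*As $\vartheta_0\to\infty$, the coverage of the equal-tailed $1-\alpha$ interval for $\vartheta$ converges. The limit is the probability that a $\mathrm{Beta}(\frac d2,\frac{m-d}2)$ variable lies in the equal-tailed $1-\alpha$ interval of the $\mathrm{Beta}(\frac d2+k,\frac{m-d}2-k)$ law.*

*Proof.* See the Appendix.

As $n\to\infty$, the two rescaled laws become $\chi^2_d$ and $\chi^2_{d+2k}$. The approximate reference prior of De Oliveira and Han (2022, Corollary 1) has $\lambda=2$. Indeed, it equals $\vartheta^{-3}$ times a standard deviation across frequencies, which has a positive limit once the auxiliary grid is large enough. For $d=2$, $\nu=3/2$ and $n\to\infty$, the limits are as follows.

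| Prior | $\lambda$ | Limiting coverage of the 95% interval |
|---|---|---|
| $\pi^{\rm R}$ or $\pi^{\rm M}$ | 0 | $0.95$ |
| Penalized complexity prior for $\vartheta$, with $1/\sigma^2$ | 1 | $P(0.484<\chi^2_2<11.14)\approx0.78$ |
| Spectral approximate reference prior | 2 | $P(1.237<\chi^2_2<14.45)\approx0.54$ |

These limits concern ranges much larger than the sampled region. They do not conflict with the simulations of De Oliveira and Han, which used smaller ranges.

## 6 Conclusions

For the Matérn model, the reference posterior has frequentist guarantees that need no asymptotic regime and no regularity of the design. They extend to parameters that cannot be estimated consistently. For a constant mean, the same coverage bounds hold for the elementary prior (3.1).

The results have limits. The constants have not been evaluated, so Theorem 3 does not certify a numerical coverage at $\alpha=0.05$. Its content is the uniformity and the nearly linear dependence on $\alpha$, and we do not know whether the logarithmic factor is needed. Models with a nugget, unknown smoothness or several ranges are not treated.

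## Appendix: Proofs of the Main Results

### A.1 Notation

We index by $t=\log\vartheta$ and write a dot for $d/dt$. Priors are regarded as measures in $t$. Put $\kappa=1/\vartheta$, $a=\nu+d/2$ and $t_*=\log(\delta h)$. Since $\delta$ is arbitrary, a result proved for $t\ge t_*$ also holds for $t\ge t_*-2$.

The first $k$ sites are $\ell_k$-separated, and they are covered by $j-1$ balls of radius $\ell_j$. Comparing volumes gives
$$\ell_k\le3(j/k)^{1/d}\ell_j,\qquad 2\le j\le k.\tag{A.1}$$

For $v\in\mathbb R^n$, let $\hat v(\omega)=\sum_jv_je^{i\omega\cdot s_j}$ and
$$S_t(v)=\int\frac{|\hat v|^2\,d\omega}{(\kappa^2+|\omega|^2)^{a}},\qquad \dot S_t(v)=2a\kappa^2\int\frac{|\hat v|^2\,d\omega}{(\kappa^2+|\omega|^2)^{a+1}},\qquad R_t=\frac{\dot S_t}{S_t}\in(0,2a].$$
Then $v^\top\Sigma_tv$ is a constant multiple of $e^{-2\nu t}S_t(v)$. The forms $S_t$ increase with $t$, a fact also used by Kaufman and Shaby (2013).

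On $V$, let $\tau_1(t)\ge\dots\ge\tau_m(t)$ be the eigenvalues of $\dot S_t$ relative to $S_t$. For $u<t$, let $x_1\ge\dots\ge x_m\ge0$ be the logarithms of the eigenvalues of $S_t$ relative to $S_u$. Bars denote averages, and a superscript $U$ denotes restriction to a subspace $U$. With $\rho(x)=\min(x^2,|x|)$, set
$$g(t)^2=\sum_j(\tau_j-\bar\tau)^2,\qquad G(t)^2=\sum_j\tau_j^2,$$
$$H(u,t)=\sum_j\rho(x_j-\bar x),\qquad H_0(u,t)=\sum_j\rho(x_j).$$
By (2.1), $g(t)=\vartheta\pi^{\rm R}(\vartheta)$.

If $0<t-u\le C$, comparing integrands gives $S_t\asymp S_u$ and $\dot S_t\asymp\dot S_u$. By the min–max principle,
$$G(t)\asymp G(u),\qquad x_j\asymp(t-u)\tau_j(u),\qquad H_0(u,t)\asymp(t-u)^2G(u)^2.\tag{A.2}$$

### A.2 Spectral Estimates

The first lemma is an inequality of the type of Ingham (1936). The second uses the aliasing argument of Strang and Fix (1973).

**Lemma 1.** *Let $v\ne0$ be supported on $\varepsilon$-separated sites. Then*
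$$R_t(v)\ge c\min(1,\varepsilon/\vartheta)^2,\qquad |R_t(v)-2\nu|\le C\vartheta/\varepsilon.$$
*If $\vartheta\le c\varepsilon$, then also $v^\top\Sigma_tv\asymp|v|^2$.*

*Proof.* For the first bound we may assume $\varepsilon=1\le\vartheta$. Let $\phi$ be the $N(0,A^2I)$ density. For every $\xi$,
$$\int|\hat v(\omega+\xi)|^2\phi(\omega)\,d\omega=\sum_{j,k}v_jv_k\,e^{i\xi\cdot(s_j-s_k)}e^{-A^2|s_j-s_k|^2/2}.$$
For a large constant $A$, diagonal dominance puts this between $|v|^2/2$ and $2|v|^2$. Hence $|\hat v|^2$ has integral at most $C|v|^2$ on every unit cube. Its integral on a ball of large constant radius about the origin is then at least $c|v|^2$. Since $2a>d$, that ball contributes a fixed fraction of $S_t(v)$. On it, $\kappa^2/(\kappa^2+|\omega|^2)\ge c\kappa^2$.

Next, $R_t(v)-2\nu=v^\top\dot\Sigma_tv/v^\top\Sigma_tv$, and $\dot\Sigma_t$ has zero diagonal. Both $K(r)$ and $rK'(r)$ decay exponentially. So for $\vartheta\le c\varepsilon$, the absolute off-diagonal row sums of both matrices over these sites are at most $C\vartheta/\varepsilon$. This proves the other claims for such $\vartheta$. For larger $\vartheta$, use $R_t\le2a$. ∎

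**Lemma 2.** *Let $1\le j<n$ and $\varepsilon=\ell_{j+1}$. There is a subspace $U_j\subset\mathbb R^n$ of codimension at most $C_1j$, with $C_1$ an integer constant, on which*
$$R_t\asymp(\varepsilon/\vartheta)^2R_{\log\varepsilon}\qquad\text{for }\vartheta\ge\varepsilon.$$
*In particular, $R_t\le C\min(1,\varepsilon/\vartheta)^2$ on $U_j$ for all $\vartheta$.*

*Proof.* Rescale so that $\varepsilon=1$. Let $B$ be the tensor-product B-spline of integer order $k>a+1+d/2$, so that $\hat B(\omega)=\prod_i\{\sin(\omega_i/2)/(\omega_i/2)\}^k$. Let $U_j$ consist of the $v$ for which $\sum_iv_iB(\cdot-s_i)$ vanishes on $\mathbb Z^d$. The sites lie in $j$ unit balls, so this imposes at most $C_1j$ conditions.

For $v\in U_j$, Poisson summation gives $\sum_{l\in\mathbb Z^d}(\hat v\hat B)(\omega+2\pi l)=0$. For $\omega\in[-\pi,\pi]^d$ and $l\ne0$, we have $|\hat B(\omega+2\pi l)|/\hat B(\omega)\le C(|\omega|/|l|)^k$. By Cauchy–Schwarz, for $r\in\{a,a+1\}$,
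$$|\hat v(\omega)|^2\le C|\omega|^{2k}\sum_{l\ne0}|l|^{-2r}|\hat v(\omega+2\pi l)|^2.$$
Multiply by $|\omega|^{-2r}$ and integrate over the cube. It follows that $\int|\hat v|^2|\omega|^{-2r}\le C\int|\hat v|^2(1+|\omega|^2)^{-r}$, with both integrals over $\mathbb R^d$. So $\int|\hat v|^2(\kappa^2+|\omega|^2)^{-r}$ varies by a bounded factor over $0<\kappa\le1$. Take the ratio for the two values of $r$. ∎

The contrasts supported on the first $j+p$ sites form a space of dimension at least $j$. Lemmas 1 and 2 and the min–max principle therefore give
$$\tau_j\ge c\min(1,\ell_{j+p}/\vartheta)^2,\qquad\tau_{C_1j+1}\le C\min(1,\ell_{j+1}/\vartheta)^2,$$
whenever the indices are at most $m$. Summing the squares, and bounding the first $C_1p$ eigenvalues by $\tau_1$, we get for all $t$
$$G(t)^2\asymp\tau_1(t)^2+\Phi(\vartheta).\tag{A.3}$$

### A.3 Eliminating the Variance

We must show that a change of range cannot be imitated by a change of variance. The next lemma is a quantitative use of the self-decomposability of the Student distribution (Halgreen, 1979), whose characteristic function is $K$.

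**Lemma 3.** *(a) $\frac{d}{dt}\log|\Sigma_t|\le-c\sum_{i\ge2}K(\ell_i/\vartheta)^2$. In particular, this derivative is at most $-cn$ for $t\ge t_*-1$.*

*(b) $\operatorname{tr}(\Sigma_u^{-1}\Sigma_t)\le n$ for all $u<t$.*

*Proof.* Let $\Psi(r)=-rK'(r)/K(r)=r\mathcal K_{\nu-1}(r)/\mathcal K_\nu(r)$. The formula of Grosswald (1976) and Ismail (1977) states that
$$\Psi(r)=\int_0^\infty\frac{r^2}{r^2+x}\cdot\frac{2\,dx}{\pi^2x\{J_\nu^2(\sqrt x)+Y_\nu^2(\sqrt x)\}},$$
where $J_\nu$ and $Y_\nu$ are the Bessel functions. The second factor has density at least $cx^{\nu-1}$ for $x\le1$.

The function $x/(x+|s|^2)$ is the characteristic function of a Gaussian scale mixture whose density is at least $cx^{d/2}$ on $|\xi|\le x^{-1/2}$. Hence
$$\Psi(|s|)=\int(1-\cos\xi\cdot s)\Lambda(\xi)\,d\xi,\qquad\Lambda(\xi)\ge c\int_0^{(1+|\xi|^2)^{-1}}x^{a-1}dx\ge cf_0(\xi).\tag{A.4}$$
Here $f_0\propto(1+|\xi|^2)^{-a}$ is the spectral probability density of $K$.

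(a) The determinant is the product of the variances $\varsigma_i=\operatorname{Var}\{Y(s_i)\mid Y(s_j),\,j<i\}$. Fix $i\ge2$, and rescale and translate so that $\vartheta=1$ and $s_i=0$. Let $v$ be the coefficient vector of the kriging error, so that $v_i=1$. Since $v$ minimizes the variance, $\dot\varsigma_i=v^\top\dot\Sigma v$.

The entries of $\dot\Sigma$ are $K\Psi$ evaluated at the distances between sites. So, with norms in $L^2(f_0)$,
$$-\dot\varsigma_i=\int\big(\|\hat v(\cdot+\xi)\|^2-\|\hat v\|^2\big)\Lambda(\xi)\,d\xi=\int\|\hat v(\cdot+\xi)-\hat v\|^2\Lambda(\xi)\,d\xi.$$
The second equality holds because $\hat v(\cdot+\xi)-\hat v$ is a combination of the $e^{i\omega\cdot s_j}$ with $j<i$, and these are orthogonal to $\hat v$.

Keep only $|\omega|\le1$ in the inner integral. There $\Lambda(\xi)\ge cf_0(\omega+\xi)$, so $-\dot\varsigma_i$ is at least $c$ times the variance of $\hat v$ under $f_0$. Both $\int|\hat v|^2f_0$ and $\int\hat vf_0$ equal $\varsigma_i$, so this variance is $\varsigma_i-\varsigma_i^2$. Therefore
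$$-\dot\varsigma_i/\varsigma_i\ge c(1-\varsigma_i)\ge cK(\ell_i/\vartheta)^2.$$
Sum over $i$. The last claim follows because $\ell_i\le h$ for at least $n/2$ indices.

(b) By (A.4), the function $\exp\{-\frac12\int_u^t\Psi(e^{-\zeta}|s|)\,d\zeta\}$ is positive definite. Let $A$ be its correlation matrix at the sites, and put $B=A\circ\Sigma_t$, where $\circ$ is the Hadamard product. Then $\Sigma_u=A\circ B$. Choi's inequality for positive unital maps (Bhatia, 2007, Chapter 2) gives $(A\circ B)^{-1}\preceq A\circ B^{-1}$. Thus
$$\operatorname{tr}(\Sigma_u^{-1}\Sigma_t)\le\operatorname{tr}\{(A\circ B^{-1})\Sigma_t\}=\operatorname{tr}\{B^{-1}(A\circ\Sigma_t)\}=n.\qquad∎$$

For $u<t$ we distinguish two cases. In *case I*, $u\ge t_*-1$, and we put $b(u,t)=t-u$. In *case II*, $u<t_*-1$ and $t\ge t_*$, and we put $b(u,t)=1$.

**Lemma 4.** *There is a constant $c_0>0$ such that, in both cases, some subspace $F\subset\mathbb R^n$ of dimension at least $c_0n$ satisfies*
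$$\log(S_t/S_u)\le2\nu(t-u)-c_0b(u,t)\quad\text{on }F.$$

*Proof.* In case I, the log-eigenvalues of $S_t$ relative to $S_u$ on $\mathbb R^n$ are nonnegative. By Lemma 3(a) their mean is at most $(2\nu-c)(t-u)$. Markov's inequality gives the result.

In case II, take a small constant $\varepsilon<1$. The log-eigenvalues of $\Sigma_{t-\varepsilon}^{-1}\Sigma_t$ are $O(\varepsilon)$, and their sum is at most $-cn\varepsilon$. So this matrix has trace at most $n(1-c\varepsilon+C\varepsilon^2)\le(1-c')n$. By Cauchy–Schwarz for the trace norm and Lemma 3(b),
$$\|\Sigma_u^{-1/2}\Sigma_t^{1/2}\|_1\le\|\Sigma_u^{-1/2}\Sigma_{t-\varepsilon}^{1/2}\|_F\,\|\Sigma_{t-\varepsilon}^{-1/2}\Sigma_t^{1/2}\|_F\le(1-c')^{1/2}n.$$
The left side is the sum of the square roots of the eigenvalues of $\Sigma_u^{-1}\Sigma_t$. Apply Markov's inequality again. ∎

**Lemma 5.** *In case I, $H\ge cH_0$. In case II, $H\ge cn$. Moreover, $g(t)\asymp G(t)$ for $t\ge t_*-1$.*

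*Proof.* Take $j=\lfloor\gamma n\rfloor$, with the constant $\gamma$ so small that $U=U_j\cap V$ has codimension at most $c_0n/2$ in $\mathbb R^n$. Let $V_+$ be the contrasts supported on the first $i=\lfloor\gamma'n\rfloor$ sites.

By Lemma 1 there is a constant $c_1\le1$, independent of $\gamma'$, such that with $t_1=\log(c_1\ell_i)$ we have on $V_+$
$$R_t\ge2\nu-\tfrac12c_0e^{t-t_1}\quad(t\le t_1),\qquad R_t\ge c(\ell_i/\vartheta)^2\quad(t\ge t_1).$$
By (A.1) and Lemma 2, we can fix $\gamma'$ so small that $t_1\ge t_*$ and $\max_UR_t\le\frac12\min_{V_+}R_t$ for all $t\ge t_1$.

Let $t'$ be the point of $[u,t]$ nearest to $t_1$. Take $F$ and $b=b(u,t')$ from Lemma 4, or $F=\mathbb R^n$ and $b=0$ if $t'=u$. Put $A=2\nu(t'-u)$ and $B=\int_{t'}^t\min_{V_+}R_\zeta\,d\zeta$. Then
$$\log(S_t/S_u)\ge A-\tfrac12c_0b+B=:\theta\quad\text{on }V_+,$$
$$\log(S_t/S_u)\le A-c_0b+\tfrac12B\quad\text{on }F\cap U.$$
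Both spaces have dimension at least $cn$. So the $x_j$ contain two groups, each of size at least $cn$, separated by a gap of at least $(c_0b+B)/2$.

In case II we have $b=1$. One group is then at distance at least $c_0/4$ from $\bar x$, so $H\ge cn$.

In case I we have $A=2\nu b$, so the gap is at least $c\theta$. Thus one group lies above $\theta$ and the other below $(1-c)\theta$. One of them is at distance at least $c\bar x/2$ from $\bar x$, which gives $H\ge cn\rho(\bar x)$. Since $\rho(x+x')\le4\rho(x)+4\rho(x')$,
$$H_0\le4H+4m\rho(\bar x)\le CH.$$
Dividing by $(t-u)^2$ and letting $t\downarrow u$ gives $G\le Cg$. The inequality $g\le G$ always holds. ∎

**Proof of Theorem 1.** (a) For $\vartheta\le\ell_{p+1}/\delta$ we have $\Phi\ge\delta^4\ge c\tau_1^2$. The first claim follows from (A.3) and Lemma 5. Clearly $\Phi\ge cN$ in this range. For $d\le3$, apply (A.1) with $j=N+1$ to get $\sum_{k\ge j}(\ell_k/\vartheta)^4\le81\sum_{k\ge j}(j/k)^{4/d}\le CN$.

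(b) By part (a), (A.3) and Lemma 5, it suffices to show $\tau_1\asymp\eta_\nu(\vartheta/\ell_2)$ for $\vartheta\ge\ell_2$. Take $s_1=0$ and $\ell_2=1$, so that $\kappa\le1$ and all sites lie in the unit ball.

Consider the contrast between $s_1$ and $s_2$. The frequencies $|\omega|\le\kappa$ give $\dot S_t\ge c\kappa^{2-2\nu}$. Also $S_t\le C\int\min(1,|\omega|^2)(\kappa^2+|\omega|^2)^{-a}d\omega$. This has order $1$, $\log(e/\kappa)$ or $\kappa^{2-2\nu}$ according as $\nu<1$, $\nu=1$ or $\nu>1$. The lower bound follows.

The upper bound is trivial for $\nu>1$, so let $\nu\le1$ and $v\in V$. Use the duality of the Sobolev spaces of orders $a$ and $-a$, with a smooth cutoff equal to one on the unit ball. It shows that the first two derivatives of $\hat v$ are at most $CS_0(v)^{1/2}$ on $|\omega|\le1$. There
$$\hat v(\omega)=i\,b\cdot\omega+O\big(S_0(v)^{1/2}|\omega|^2\big),\qquad|b|^2\le CS_0(v).$$
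Consequently
$$\dot S_t(v)\le C\kappa^{2-2\nu}|b|^2+C\kappa^2\log(e/\kappa)\,S_0(v).$$
Since $S_0\le S_t$, this settles $\nu<1$. For $\nu=1$, the same expansion gives $S_t(v)\ge c|b|^2\log(e/\kappa)-CS_0(v)$. Hence $|b|^2\le CS_t(v)/\log(e/\kappa)$, which completes the proof. ∎

### A.4 Reference Length and Statistical Distance

**Lemma 6.** *For $t_*-1\le u<t$, we have $H(u,t)\ge cL(u,t)-C$.*

*Proof.* By Lemma 5 it suffices to prove $\int_u^tG\le C\{1+H_0(u,t)\}$. Since $H_0$ increases with the interval, we may assume that $[u,t]$ lies on one side of $t_+=\log\ell_{p+1}$.

Suppose first that $t\le t_+$. Regarding the forms as matrices on $V$, consider the divergence (see Sra, 2016)
$$\Delta(u,t)=2\log\big|\tfrac12(S_u+S_t)\big|-\log|S_u|-\log|S_t|=2\sum_j\log\cosh(x_j/2)\asymp H_0(u,t).$$
It satisfies $\Delta(u,t)\ge\Delta(u,\zeta)+\Delta(\zeta,t)$ for $u<\zeta<t$. Indeed, this is the inequality $|A+B|\,|A+B'|\ge|A|\,|A+B+B'|$ for the positive semidefinite matrices $A=S_u+S_\zeta$, $B=S_\zeta-S_u$ and $B'=S_t-S_\zeta$.

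Cut $[u,t]$ into pieces with $\int G=1$ and one remainder. By (A.3), $G\ge c$ here, so the pieces have bounded width. By (A.2), each contributes at least $c$ to $\Delta$. This proves the claim.

Now suppose that $u\ge t_+$. Let $U=U_p\cap V$, which has codimension $k\le C$ in $V$. Pad the $\tau_j^U$ with zeros. Interlacing gives $0\le\tau_j^U\le\tau_j$, so
$$G\le G^U+\sum_j(\tau_j-\tau_j^U).$$
The last sum integrates to $\sum x_j-\sum x_j^U$. By interlacing again, this is at most $x_1+\dots+x_k\le k+H_0$.

By Lemma 2, $G^U(\zeta)\le Ce^{-2(\zeta-u)}G^U(u)$ for $\zeta\ge u$. So, using (A.2),
$$\int_u^tG^U\le C\min(1,t-u)\,G(u)\le CH_0(u,t)^{1/2}.\qquad∎$$

Let $Q_t=N(0,\Gamma_t/|\Gamma_t|^{1/m})$. Under $Q_t$, the direction of the vector has density $q_t$. All these covariance matrices have the same determinant, so the event that one density exceeds another depends only on the direction. Bounding the overlap by the Hellinger affinity gives
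$$\int\min(q_u,q_t)\,dw=\int\min(dQ_u,dQ_t)\le\prod_j\cosh\{(x_j-\bar x)/2\}^{-1/2}\le e^{-cH(u,t)}.\tag{A.5}$$

**Proof of Theorem 2.** Combine (A.5) and Lemma 6. ∎

When some sites nearly coincide, the reference prior can put arbitrarily large mass below $\delta h$. The next lemma controls that mass.

**Lemma 7.** *For $t\ge t_*$ and $r\ge1$, the set $\{u<t_*:H(u,t)\le r\}$ has reference length at most $Cn^5r$.*

*Proof.* *Step 1: few oscillations.* We have $K(r)=P(4\gamma_\nu\gamma_1>r^2)$, where $\gamma_\nu$ and $\gamma_1$ are independent gamma variables of shapes $\nu$ and $1$. So $\frac{d}{du}K(e^{-u})$ is a convolution of two affinely transformed log-gamma densities.

The translation kernel of a log-gamma density is totally positive, because it equals $\exp(-e^xe^{-x'})$ up to positive factors in each variable. Total positivity is preserved by convolution. By the variation-diminishing property, a linear combination of $k$ translates of such a density has at most $k-1$ sign changes (Karlin, 1968, Chapter 5). Hence every function $u\mapsto v^\top\Sigma_uv'$ is monotone on each of at most $n^2$ intervals that cover the line.

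*Step 2: level sets of the determinant.* Let $D_k=\{u:k\le\log|\Gamma_u|<k+1\}$. For $u<u'$ in $D_k$, let $e^{\lambda_j}$ be the eigenvalues of $\Gamma_u^{-1}\Gamma_{u'}$. Lemma 3(b) and interlacing give $\sum e^{\lambda_j}\le n$. Therefore $\sum(e^{\lambda_j}-1-\lambda_j)\le p+1$, and so $|\lambda_j|\le C$.

Fix $u_0\in D_k$ and put $A_u=\Gamma_{u_0}^{-1/2}\Gamma_u\Gamma_{u_0}^{-1/2}$. On $D_k$, the entries of $A_u$ are bounded and $g(u)\le C\sum_{i,j}|(\dot A_u)_{ij}|$. By Step 1, each term has integral at most $Cn^2$ over $D_k$. Thus $L(D_k)\le Cn^4$.

*Step 3: counting level sets.* If $u$ and $u'$ belong to the set in the lemma, the eigenvalues of $\Gamma_u^{-1}\Gamma_{u'}$ are within a factor $e^{4r}$ of one another. By (A.1), $\ell_{p+1}\ge cn^{1/d}h$. So by Lemma 1, a unit contrast on the first $p+1$ sites has variance of order one at both $u$ and $u'$. All the log-eigenvalues are therefore $O(r)$, and the set meets at most $Cnr$ of the $D_k$. ∎

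**Lemma 8.** *Let $k\ge2$ and $L(u,t)\le1/(4k)$. For every function $0\le\varphi\le1$,*
$$\mathbb E_{Q_t}\varphi\le C(\mathbb E_{Q_u}\varphi)^{1-1/k},$$
*and likewise with $u$ and $t$ interchanged.*

*Proof.* Put $\lambda_j=x_j-\bar x$. The Euclidean norm of $\lambda$ is the affine-invariant Riemannian distance between the two covariance matrices (Bhatia, 2007, Chapter 6). The curve joining them has speed $g$, so $|\lambda|\le1/(4k)$. Then
$$\mathbb E_{Q_u}(dQ_t/dQ_u)^k=\prod_je^{-k\lambda_j/2}\{1-k(1-e^{-\lambda_j})\}^{-1/2}\le e^{Ck^2|\lambda|^2}\le C.$$
Apply Hölder's inequality. ∎

This proof applies to any smooth curve of covariance matrices, with length defined by (2.1).

### A.5 Frequentist Properties

We use a testing argument in the manner of Le Cam (1973). Partition the $t$-axis into consecutive intervals $A_i$, called *blocks*, with reference lengths in $[1/16,1/8]$. Call a block *regular* if it meets $[t_*-1,\infty)$, and *low* otherwise.

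By Theorem 1, $g\ge c\sqrt n$ on $[t_*-2,t_*]$. So regular blocks lie in $[t_*-2,\infty)$, and they have $\pi(A_i)\asymp1$. Every block has $\pi(A_i)\le Cn$. Define
$$M_A(w)=\int_Aq_t(w)\,\pi(dt),\qquad M=M_{\mathbb R},\qquad O_{ij}=\int\min(M_{A_i},M_{A_j})\,dw.$$

**Lemma 9.** *For regular blocks, $O_{ij}\le Ce^{-c|i-j|}$. If $A_j$ meets $[t_*,\infty)$, then $\sum_{i\ \mathrm{low}}O_{ij}\le Ce^{-cn}$. Moreover, $M<\infty$ almost everywhere.*

*Proof.* Take $u\in A_i$ and $t\in A_j$. By (A.5), some test based on $w$ has both error probabilities at most $e^{-cH(u,t)}$. By Lemma 8 with $k=2$, its error probabilities throughout the two blocks are at most $Ce^{-cH(u,t)}$. Hence
$$O_{ij}\le C\{\pi(A_i)+\pi(A_j)\}\,e^{-cH(u,t)}.$$
Lemma 6 now gives the first claim.

For the second, fix $t\ge t_*$ in $A_j$, and average over $u\in A_i$ with respect to reference length. Lemmas 5 and 7 give
$$\sum_{i\ \mathrm{low}}O_{ij}\le Cn\int_{-\infty}^{t_*-1}e^{-cH(u,t)}g(u)\,du\le Cn^6\sum_{r\ge cn}re^{-cr}\le Ce^{-c'n}.$$

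For such a $j$ it follows that $\sum_i\min(M_{A_i},M_{A_j})<\infty$ almost everywhere. Since $M_{A_j}>0$, only finitely many $M_{A_i}$ exceed it. Each $M_{A_i}$ is integrable, so $M<\infty$ almost everywhere. ∎

**Proof of Theorem 4.** By Proposition 1,
$$\int_JP_t(E)\,\pi(dt)-\alpha\pi(J)=\int M(w)\{\Pi(E,\ t\in J\mid w)-\alpha\Pi(J\mid w)\}\,dw.$$
The bracket is the posterior covariance of two indicators. So its absolute value is at most $\min\{\alpha,\Pi(J\mid w),\Pi(J^c\mid w)\}$. If only $\Pi(E\mid w)\le\alpha$ is assumed, the same quantity bounds the bracket from above.

Let $B$ be the union of the regular blocks whose index is within $r\ge1$ of a block containing an endpoint of $J$. Considering whether $M_J$ or $M_{J^c}$ is the larger gives
$$\min(\alpha M,M_J,M_{J^c})\le2\alpha M_B+\min(M_{J\setminus B},M_{J^c})+\min(M_{J^c\setminus B},M_J).$$
The first term integrates to at most $C\alpha r$. The integrals of the other two are bounded by sums of overlaps $O_{ij}$, which are of two kinds.

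- Both blocks are regular. Then an endpoint block lies between them, inclusively, and is more than $r$ from one of them. These pairs contribute at most $Ce^{-cr}$.
- One block is low, and the other is one of the at most $16L(J)+2$ blocks that meet $J$. These pairs contribute at most $C\{1+L(J)\}e^{-cn}$.

Take $r=C\log(1/\alpha)$, use $e^{-cn}\le\alpha$, and divide by $\pi(J)\asymp L(J)$. ∎

**Proof of Theorem 3.** Let $T$ be the upper endpoint and $E=\{\psi>T\}$. The lower endpoint is treated in the same way. Put $t_0=\log\vartheta_0$ and $k=\max\{2,\log(1/\alpha)\}$.

Within $[t_*-1,\infty)$, there is reference length at least $c$ on each side of $t_0$. On the left this follows from Theorem 1. On the right it is either assumed, or it follows from (4.1), (A.2) and Lemma 5.

Let $J$ be an interval with endpoint $t_0$, on either side of it, with $L(J)=c_2/k$ for a small constant $c_2$. By Theorem 4, applied with $\delta/e$, there is $t\in J$ such that
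$$P_t(E)\le C\alpha k^2.\tag{A.6}$$
We show that, for a suitable choice of side,
$$P_{t_0}(E)\le CP_t(E)^{1-1/k}\qquad\text{for all }t\in J.\tag{A.7}$$
Since $\alpha^{-1/k}\le e$, (A.6) and (A.7) prove the theorem.

*Covariance parameters.* Here $T$ depends only on $W^\top z$. Since $P_t(E)$ does not depend on $\sigma^2$, we may take $\sigma^2(t)=|\Gamma_t|^{-1/m}$, so that $W^\top z\sim Q_t$. Along this curve, the logarithmic derivatives of $\vartheta$, $\sigma^2$ and $\sigma^2/\vartheta^{2\nu}$ are $1$, $2\nu-\bar\tau$ and $-\bar\tau$.

By Lemma 3(a) and interlacing, $m\bar\tau\le(2\nu-c)n<2\nu m$ for $t\ge t_*-1$. So each target $\psi(t)$ is monotone there. Choose $J$ on the side where $\psi(t)\ge\psi(t_0)$. Then $Q_t\{T<\psi(t_0)\}\le P_t(E)$, and Lemma 8 gives (A.7).

*Linear targets.* By equivariance, $E=\{\int Y\,d\mu'>T(WW^\top y)\}$, where the signed measure $\mu'$ is defined by
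$$\int Y\,d\mu'=\int Y\,d\mu-b^\top(X^\top X)^{-1}X^\top y.$$
Regard contrasts as signed measures, and let $V'=V+\mathbb R\mu'$. Then $E$ is a fixed, scale-invariant event for the Gaussian vector indexed by $V'$.

The forms $S_t$ extend to $V'$, and still $0<R_t\le2a$. By interlacing, the speed of the enlarged model is at most $G+2a$. By (4.1), (A.2) and Lemma 5, this is at most $Cg$ on $[t_0,t_0+1]$. If $c_2$ is small, the right-hand interval $J$ therefore lies in $[t_0,t_0+1]$ and has length at most $1/(4k)$ in the enlarged model. Lemma 8 for that model gives (A.7). ∎

**Proof of Theorem 5.** (a) Let $A_j$ contain $t_0$, and put $B=\{t:L(t_0,t)>r\}$. By Lemma 9,
$$\int_{A_j}\mathbb E_t\Pi(B\mid w)\,\pi(dt)=\int\frac{M_{A_j}M_B}{M}\,dw\le\int\min(M_{A_j},M_B)\,dw\le Ce^{-cr}+Ce^{-cn}.$$
Since $\pi(A_j)\ge c$, the same bound holds at some $t\in A_j$. Lemma 8 with $k=2$ transfers it to $t_0$.

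(b) By Lemma 8, each $t\in A_j$ belongs to the confidence set with $P_{t_0}$-probability at least $c$. Integrate over $A_j$, as in Pratt (1961).

(c) Let $\bar M$ be the mixture of the $q_t$ under $\pi^{\rm R}$ normalized on $J$. Under any prior on $J$, the mutual information is at most $\sup_{t\in J}\mathrm{KL}(q_t\|\bar M)$.

Divide $J$ into $k=\lceil8L(J)\rceil$ intervals of equal reference length. Within each, $\mathrm{KL}(q_t\|q_u)\le\mathrm{KL}(Q_t\|Q_u)\le C$. Each interval has mass $1/k$, so convexity bounds the supremum by $\log k+C$.

For the lower bound we may assume $L(J)\ge1$. Let $I$ be the index of the interval containing $t$, and let $I'$ be a draw from its posterior. The first bound of Lemma 9 applies to these intervals, and gives $P(I=i,I'=j)\le Ck^{-1}e^{-c|i-j|}$. So $I-I'$ has bounded entropy. The conditional entropy of $I$ given $w$ is at most that of $I$ given $I'$, and hence is bounded. The mutual information is therefore at least $\log k-C$. ∎

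**Proof of Proposition 2.** In this proof, constants may depend on the design and the prior. We have $K(r)=1-r^2/(4\nu-4)+c_3r^{2\nu}+O(r^4)$. So, in a suitable basis of the contrasts,
$$e^{2\nu t}\Gamma_t=\operatorname{diag}(e^{(2\nu-2)t}I_d,\,0)+A+o(1).$$
The lower right block of $A$ is positive definite because $S_t$ increases, and it may be taken to be $I_{m-d}$. The expansion can be differentiated termwise. This shows that $g(t)$ has a positive limit, so $\pi^{\rm R}$ has $\lambda=0$.

Take $\sigma=e^{\nu t_0}$ and divide the first $d$ contrasts by $e^{(\nu-1)t_0}$. The resulting data $(\xi_1,\xi_2)$ converge in law to a standard normal vector. Up to scale, their covariance at $t=t_0+x$ converges to $\operatorname{diag}(e^{(2\nu-2)x}I_d,I_{m-d})$. It is within constant factors of this matrix for all $t$ above a fixed $t_1$.

The posterior mass of $t\le t_1$ is $O_P(e^{\{\lambda-(\nu-1)(m-d)\}t_0})$, which tends to zero. By dominated convergence, the limiting posterior density of $x$ is proportional to
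$$\varrho^{\,d/2+k}(1+\varrho)^{-m/2},\qquad\varrho=e^{-(2\nu-2)x}|\xi_1|^2/|\xi_2|^2.$$
Thus $\varrho/(1+\varrho)$ has posterior law $\mathrm{Beta}(\frac d2+k,\frac{m-d}2-k)$. At the true value $x=0$, its sampling law is $\mathrm{Beta}(\frac d2,\frac{m-d}2)$. ∎
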